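\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}{Setup}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\KS}{\operatorname{KS}}
\newcommand{\sh}{\mathbin{\#}}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}

\title[Quantization in singular polarizations]{Quantization in singular polarizations via transverse semiclassical operators}
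\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Yau attached to every Nirenberg integrable polarization a star product with a filtered sheaf of subalgebras that acts exactly on polarized sections and extends the Kostant--Souriau action. We prove their theorem for every involutive complex Lagrangian subbundle, using an algebra that depends on no auxiliary data.

We then allow singularities, and allow the symbols of Kostant--Souriau operators to carry quantum corrections. The theorem extends to the singular mixed polarization of any K\"ahler manifold with Hamiltonian torus symmetry.

For polarizations with nondegenerate singularities we give a complete answer. The theorem holds if and only if all singular points are elliptic, and it holds without corrections if and only if there are no singular points.
\end{abstract}

\maketitle

\section{Introduction}
Wang and Yau \cite{WY} showed that the Kostant--Souriau operators of a nonsingular polarization can be placed inside a deformation quantization, as part of a subalgebra that acts on quantum states exactly at every level. Many natural polarizations lie outside their hypotheses. They may change type from point to point, or have singularities, as the real polarization of every compact toric manifold does. In this paper we determine how far their theorem extends for the standard classes of such polarizations.

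We work in the following generality.

\begin{setup}\label{setup1}
$(M,\omega)$ is a symplectic manifold of dimension $2n$ with a prequantum line bundle $(L,\nabla)$, $M^\circ\subset M$ is open and dense, and $P\subset TM^\circ_\C$ is an involutive complex Lagrangian subbundle.
\end{setup}

We call $P$ a \emph{polarization}, and call it \emph{smooth} if $M^\circ=M$. Let $\cO\subset\cF\subset\cC_M^\infty$ be the sheaves of smooth functions which, over $M^\circ$, are constant along $P$, respectively satisfy $[X_f,\Gamma(P)]\subset\Gamma(P)$. A smooth or distributional section $s$ of $L^{\otimes k}$ is \emph{polarized} if $\nabla_Ys=0$ for every local smooth vector field $Y$ that lies in $P$ over $M^\circ$. Let $\cL^{\otimes k}$ be the sheaf of smooth polarized sections. Put $\hbar_k=\ii/k$ and $\KS_k(f)=f+\hbar_k\nabla_{X_f}$.

\begin{definition}\label{def:exact}
An \emph{exact quantization} of $P$ consists of a star product $\star$ on all of $M$, a $\C$-linear sheaf morphism $\kappa:\cF\to\cC_M^\infty[[\hbar]]$ with $\kappa(f)=f+O(\hbar)$, a sheaf of filtered subalgebras $\cC^{(<\infty)}=\bigcup_r\cC^{(r)}$ of $(\cC^\infty_M[[\hbar]],\star)$, and for each $k\in\mathbb Z^+$ an action $\rho_k$ of $\cC^{(<\infty)}$ on $\cL^{\otimes k}$, such that
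\[
\cC^{(0)}=\kappa(\cO),\qquad \cC^{(1)}=\kappa(\cF)\oplus\hbar\,\kappa(\cO),\qquad
\rho_k\big(\kappa(f_0)+\hbar\kappa(f_1)\big)=\KS_k(f_0+\hbar_kf_1).
\]
It is \emph{uncorrected} if $\kappa(f)=f$ for all $f\in\cF$.
\end{definition}

In these terms, \cite[Theorem 1.1]{WY} provides an uncorrected exact quantization when $P$ is smooth and \emph{Nirenberg integrable}, that is, when $P\cap\overline P$ has constant rank and $P+\overline P$ is involutive. Our first main result removes the last two conditions.

\begin{theorem}[Theorem \ref{thm:smooth}]\label{main1}
Every smooth polarization admits an uncorrected exact quantization. The underlying sheaf of algebras, its filtered subsheaf and the actions are defined without auxiliary choices.
\end{theorem}

Wherever $P$ admits adapted Darboux coordinates, we also compute all the filtered pieces and their actions (Proposition \ref{prop:local}).

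Our second main result concerns the singular polarizations of Leung--Wang \cite{LW}.

\begin{setup}\label{setup2}
$(M,\omega,J)$ is a connected prequantized K\"ahler manifold. A compact torus $\TT$ acts on it effectively by holomorphic isometries, with moment map $\mu$. The set $M^\circ$ consists of the points with finite stabilizer, and
\[
P=(T^{0,1}M\cap\ker d\mu)\oplus\operatorname{span}_\C\{X_{\mu_\xi}:\xi\in\ft\}.
\]
\end{setup}

\begin{theorem}[Theorem \ref{thm:torus}]\label{main2}
Under Setup \ref{setup2}, $P$ admits an exact quantization. Its star product is the one that Theorem \ref{main1} assigns to $T^{0,1}M$.
\end{theorem}

One might now hope that every polarization admits an exact quantization. This is false, and for the nondegenerate singularities of integrable systems we can say precisely when. We call a point of $M\setminus M^\circ$ \emph{nondegenerate} if it is the origin of a real Darboux chart, $\omega=\sum dx_j\wedge d\xi_j$, with functions $h_1,\dots,h_n$ made up of the blocks
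\begin{equation}\label{eq:blocks}
\begin{cases}
h_j=\xi_j &\text{(regular)},\\
h_j=x_j^2+\xi_j^2&\text{(elliptic)},\\
h_j=x_j\xi_j&\text{(hyperbolic)},\\
h_j=x_j\xi_j+x_{j+1}\xi_{j+1},\quad h_{j+1}=x_j\xi_{j+1}-x_{j+1}\xi_j&\text{(focus--focus)},
\end{cases}
\end{equation}
such that $M^\circ$ meets the chart in $\{dh_1\wedge\dots\wedge dh_n\neq0\}$ and $P$ is spanned there by the $X_{h_j}$. This is Eliasson's normal form \cite{Eli,MZ}, which we take as a definition. The point is \emph{elliptic} if only regular and elliptic blocks occur.

\begin{theorem}[Theorems \ref{thm:smooth}, \ref{thm:elliptic}, \ref{thm:nouncorrected} and \ref{thm:nogo}]\label{main3}
Under Setup \ref{setup1}, suppose that every point of $M\setminus M^\circ$ is nondegenerate.
\begin{enumerate}
\item $P$ admits an exact quantization if and only if every point of $M\setminus M^\circ$ is elliptic. In that case it admits one whose actions extend to distributional polarized sections.
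\item $P$ admits an uncorrected exact quantization if and only if $M^\circ=M$.
\end{enumerate}
\end{theorem}

Part (2) shows that the map $\kappa$ cannot be dropped from Definition \ref{def:exact}. Both obstructions are local. In particular, a single point with a hyperbolic or focus--focus block excludes every star product, whatever $P$ does elsewhere. We leave open the case of degenerate singularities outside Setup \ref{setup2}, and we do not treat the auxiliary twisting bundle allowed in \cite[Section 5]{WY}.

\subsection{The mechanism behind the main theorems}
\quad\par
The operators $\hbar\nabla_X$ generate a sheaf of algebras $\cD$. We complete $\cD$, divide by the left ideal generated by $P$, and take $P$-invariants. The result is a sheaf of algebras $\cA$ of transverse operators of infinite order. Its elements of finite order act on polarized sections by construction. Because $P$ is Lagrangian, the invariance equation has a Koszul differential as its leading term. This identifies $\cA$ with $\cC_M^\infty[[\hbar]]$ and gives Theorem \ref{main1}.

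For singular $P$, the problem is to extend $\cA$ from $M^\circ$ to $M$. Under Setup \ref{setup2}, a formal partial Fourier transform identifies $\cA$ with the algebra of $T^{0,1}M$, which is defined everywhere. Near elliptic points the same procedure gives local extensions, and we prove that they agree. Near a hyperbolic point, with $I=pq$, both $\log q$ and $\log p$ preserve $P$. The identity $\log q+\log p=\log I$ then forces a term $-\hbar^2/(24I^2)$, which is too singular to arise from transport along the flow of $I$. The focus--focus case is the complex version of this argument.

\subsection{Relation to previous work}

\subsubsection{Nonsingular polarizations}
\quad\par
The closest work is \cite{WY}, which extends the K\"ahler theory of quantizable functions of Chan--Leung--Li \cite{CLL}. Its transverse calculus is used in \cite{LYY}, again under Nirenberg integrability. Bressler--Donin \cite{BD} and Donin \cite{Don} study star products with a commutative subalgebra deforming $\cO$, for smooth polarizations with adapted coordinates. Our map $\kappa$ follows their practice of letting this subalgebra deform.

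The tools of Section \ref{sec:smooth} have known sources. The module $\cN$ is a twisted semiclassical form of the module attached to a Lie pair \cite{LSX}, the passage to invariants is quantum Hamiltonian reduction, and the recursion in Proposition \ref{prop:symbol} is modelled on Fedosov's \cite{Fed}. For K\"ahler manifolds, Karabegov \cite{Kar} obtained star products from an algebra of formal differential operators in a related way.

\subsubsection{Singular polarizations}
\quad\par
Spaces of quantum states for singular polarizations are studied in \cite{Ham,HM,LW2,WY2}, among others. For toric real polarizations, Leung--Yau \cite{LY} use a star product that is defined on the open dense stratum. The star products below are smooth across the singular set. Garay--van Straten \cite{GvS} study obstructions to the weaker requirement that given first integrals have commuting lifts.

Theorem \ref{thm:nouncorrected} is similar in spirit to the non-existence of tangential star products \cite{CGR}. The expansion in Lemma \ref{lem:calculus} is a case of the known formula for the symbol of a function of an operator \cite{GS}. The constant $1/24$ is the Stirling coefficient of $\log\Gamma(\frac12+z)$, and Gamma factors of this kind are familiar from singular Bohr--Sommerfeld rules \cite{CP,VN}. To our knowledge, it has not been used before to obstruct an exact action.

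\subsection{Structure of the paper}
\quad\par
Sections \ref{sec:smooth} and \ref{sec:torus} prove Theorems \ref{main1} and \ref{main2}. Section \ref{sec:elliptic} proves existence in Theorem \ref{main3}, and Section \ref{sec:obstructions} proves non-existence and gives examples. Two elementary extension lemmas are in Appendix \ref{app}.

\subsection{Notations}
\quad\par
Functions and vector fields are complex unless stated otherwise. We set $\iota_{X_f}\omega=df$ and $\{f,g\}=X_fg$, and $L$ has curvature $-\ii\,\omega$. A \emph{coordinate system} is a list of $2n$ functions whose differentials form a frame of $T^*M_\C$. Partial derivatives refer to the dual frame, which commutes.

Star products are bidifferential, have unit $1$, and satisfy $[f,g]_\star=\hbar\{f,g\}+O(\hbar^2)$. An \emph{equivalence} is an algebra isomorphism $T=1+\sum_{r\geq1}\hbar^rT_r$ in which each $T_r$ is a differential operator of finite order. We use the standard fact that near the centre of any Darboux chart, every star product is equivalent to the Moyal product \cite{GR}.

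Membership in $\cO$ or $\cF$ can be tested on any dense open subset. We have $\cO\cdot\cF\subset\cF$, $\{\cF,\cF\}\subset\cF$ and $\{\cF,\cO\}\subset\cO$.

\section{A canonical quantization for smooth polarizations}\label{sec:smooth}
Subsection \ref{sub:operators} defines the algebras $\cR\subset\cA$. Subsection \ref{sub:symbol} identifies $\cA$ with a star product, and Subsection \ref{sub:adapted} computes it in coordinates.

\subsection{Transverse semiclassical operators}\label{sub:operators}
\quad\par
Let $\cD$ be the sheaf of $\C[\hbar]$-algebras generated by the algebra $\cC_M^\infty$ and by symbols $\widehat X$, additive in the vector field $X$, with the relations
\begin{equation}\label{eq:rel}
\widehat{fX}=f\widehat X,\qquad[\widehat X,f]=\hbar\,Xf,\qquad[\widehat X,\widehat Y]=\hbar\big(\widehat{[X,Y]}+\omega(X,Y)\big).
\end{equation}
It acts on smooth and distributional sections of $L^{\otimes k}$ by $\hbar\mapsto\hbar_k$ and $\widehat X\mapsto\hbar_k\nabla_X$. The element $K_f:=f+\widehat{X_f}$ acts as $\KS_k(f)$. For all smooth $f,g$, the relations give
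\begin{equation}\label{eq:K}
[K_f,\widehat X]=\hbar\widehat{[X_f,X]},\qquad [K_f,K_g]=\hbar K_{\{f,g\}},\qquad K_{gf}=gK_f+f\widehat{X_g}.
\end{equation}
Hence, for any polarization, $K_f$ preserves polarized sections when $f\in\cF$, and on such sections
\begin{equation}\label{eq:KS}
K_gK_f=K_{gf},\qquad[K_f,K_{f'}]=\hbar K_{\{f,f'\}}\qquad(g\in\cO,\ f,f'\in\cF).
\end{equation}

For the rest of this section $P$ is smooth. Let $\cJ\subset\cD$ be the left ideal generated by the $\widehat Y$ with $Y\in\Gamma(P)$, and put $\cN=\cD/\cJ$. A \emph{special frame} is a local frame $v_1,\dots,v_n,y_1,\dots,y_n$ of $TM_\C$ such that the $y_i$ span $P$ and $\omega(y_i,v_j)=\delta_{ij}$. Such frames exist near every point.

\begin{lemma}\label{lem:pbw}
The ordered monomials $\widehat v^\alpha\widehat y^\beta$ form a basis of $\cD$ as a left $\cC_M^\infty[\hbar]$-module, and those with $\beta\neq0$ form a basis of $\cJ$. Thus the $\widehat v^\alpha$ form a basis of $\cN$.
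\end{lemma}
\begin{proof}
The monomials span by \eqref{eq:rel}. If $\omega=d\theta$ locally, then $\widehat X\mapsto\hbar X+\theta(X)$ represents $\cD$ on $\cC_M^\infty[\hbar]$, and principal symbols show that the monomials are independent.

Since $P$ is involutive and isotropic, $\widehat y^\beta\widehat y_j$ is a left linear combination of the $\widehat y^\gamma$ with $\gamma\neq0$. Moving a function to the left of $\widehat v^\alpha$ produces only monomials $\widehat v^{\alpha'}$. So $\widehat v^\alpha\widehat y^\beta\widehat y_j$ is a combination of the $\widehat v^{\alpha'}\widehat y^\gamma$ with $\gamma\neq0$, as required.
\end{proof}

A product of functions, $j$ factors $\hbar$ and $l$ factors $\widehat X$ has \emph{order} $j+l$ and \emph{weight} $2j+l$. Reordering by \eqref{eq:rel} never raises the order and never lowers the weight. Both filtrations can therefore be read off in the basis of Lemma \ref{lem:pbw}. Write $W^m$ for the elements of weight at least $m$, and $\widehat\cD,\widehat\cN$ for the completions in this filtration. A local section of $\widehat\cN$ is an arbitrary series $\sum_{j,\alpha}a_{j\alpha}\hbar^j\widehat v^\alpha$.

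\begin{definition}
Set $\cA=\{a\in\widehat\cN:\widehat Ya=0\text{ for all }Y\in\Gamma(P)\}$ and $\cR=\cA\cap\cN$. Let $\cR^{(r)}\subset\cR$ consist of the elements of order at most $r$.
\end{definition}

For $a,b\in\cA$, put $ab=\tilde ab$, where $\tilde a\in\widehat\cD$ lifts $a$. The closure of $\cJ$ annihilates $b$ and contains every $\widehat Y\tilde a$ with $Y\in\Gamma(P)$. So $ab$ is well defined and lies in $\cA$. This product is associative, and $\cR$ is a filtered subalgebra. For the same reason, $s\mapsto\tilde as$ is an action of $\cR$ on smooth or distributional polarized sections.

Since $\widehat Ya$ is the class of $[\widehat Y,\tilde a]$, the operator $D_Y:=\hbar^{-1}\widehat Y$ is defined on $\widehat\cN$ for $Y\in\Gamma(P)$. It is $\cC_M^\infty$-linear in $Y$, and $[D_Y,D_{Y'}]=D_{[Y,Y']}$. We keep the notation $K_f$ for the class of $K_f$ in $\cN$.

\begin{lemma}\label{lem:low}
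$\cR^{(0)}=\cO$ and $\cR^{(1)}=\{K_{f_0}+\hbar f_1:f_0\in\cF,\ f_1\in\cO\}$. The relations \eqref{eq:KS} hold in $\cR$.
\end{lemma}
\begin{proof}
For $a=f_0+\hbar f_1+\widehat X$ we have
\[
D_Ya=\omega(X_{f_0}-X,Y)+\hbar\,Yf_1+\widehat{[Y,X]}.
\]
By Lemma \ref{lem:pbw}, this vanishes only if each of the three terms does. Their vanishing for all $Y$ says that $X\equiv X_{f_0}$ modulo $P$, that $f_1\in\cO$, and that $f_0\in\cF$. The case $X=0$, $f_1=0$ gives $\cR^{(0)}$. The last claim follows from \eqref{eq:K}.
\end{proof}

\subsection{The symbol isomorphism}\label{sub:symbol}
\quad\par
For a special frame $\nu$, define $\sigma_\nu:\widehat\cN\to\cC_M^\infty[[\hbar]]$ by $\sigma_\nu(\sum a_{j\alpha}\hbar^j\widehat v^\alpha)=\sum a_{j0}\hbar^j$.

\begin{proposition}\label{prop:symbol}
The map $\sigma_\nu:\cA\to\cC_M^\infty[[\hbar]]$ is bijective. For $f\in\cC_M^\infty$, the weight-$m$ part of $\sigma_\nu^{-1}f$ is obtained from $f$ by differential operators of order at most $m$, and $\sigma_\nu^{-1}f\equiv K_f$ modulo $W^2$.
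\end{proposition}
\begin{proof}
Identify $\widehat\cN$ with $\cC_M^\infty[[u_1,\dots,u_n,\hbar]]$ by $\widehat v^\alpha\mapsto u^\alpha$. Since $\hbar^{-1}[\widehat y_i,\widehat v_j]=\delta_{ij}+\widehat{[y_i,v_j]}$, we have
\[
D_{y_i}=\partial_{u_i}+B_i,
\]
where $B_i$ preserves each $W^m$ and differentiates coefficients at most once. The operator $E=\sum u_i\partial_{u_i}$ is invertible on the ideal $(u_1,\dots,u_n)$. So the conditions $\sum u_iD_{y_i}a=0$ and $\sigma_\nu a=f$ together are equivalent to
\[
a=f-E^{-1}\textstyle\sum_iu_iB_ia.
\]
The operator on the right raises weight. Hence there is a unique solution $a$, and it depends on $f$ as stated. Its weight-one part is $-\sum(y_if)\widehat v_i$, which is the class of $\widehat{X_f}$.

It remains to show that $r_i:=D_{y_i}a$ vanishes. If $[y_i,y_j]=\sum_l c_{ij}^ly_l$, then
\[
D_{y_i}r_j-D_{y_j}r_i=\textstyle\sum_lc_{ij}^lr_l,\qquad\sum_iu_ir_i=0.
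\]
Suppose that $m$ is the least weight occurring in some $r_i$, and let $r_i^0$ be the parts of weight $m$. Then $\partial_{u_i}r_j^0=\partial_{u_j}r_i^0$ and $\sum u_ir_i^0=0$. Applying $\partial_{u_j}$ to the last equation gives $(1+E)r_j^0=0$. So all $r_j^0$ vanish, a contradiction.
\end{proof}

Choose a partition of unity $(\chi_\nu)$ subordinate to the domains of special frames, and put $\sigma=\sum\chi_\nu\sigma_\nu$.

\begin{theorem}[Theorem \ref{main1}]\label{thm:smooth}
The map $\sigma:\cA\to\cC_M^\infty[[\hbar]]$ is bijective, and $f\star g=\sigma(\sigma^{-1}f\cdot\sigma^{-1}g)$ is a star product. With $\cC^{(r)}=\sigma(\cR^{(r)})$, it is an uncorrected exact quantization of $P$. Moreover $g\star f=gf$ whenever $g\in\cO$.
\end{theorem}
\begin{proof}
Each $\sigma_\nu$ is $\cC_M^\infty[[\hbar]]$-linear on $\widehat\cN$, sends $K_f$ to $f$ for every smooth $f$, and sends $W^m$ into $\hbar^{\lceil m/2\rceil}\cC_M^\infty[[\hbar]]$. The same holds for $\sigma$. By Proposition \ref{prop:symbol},
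\begin{equation}\label{eq:order}
\sigma\sigma_\nu^{-1}=1+\textstyle\sum_{r\geq1}\hbar^rT_r,\qquad\operatorname{order}(T_r)\leq2r.
\end{equation}
So $\sigma$ is bijective and $\sigma^{-1}f\equiv K_f$ modulo $W^2$. The product $\star$ is bidifferential, because each weight receives only finitely many terms when a product is reordered by \eqref{eq:rel}. Clearly $f\star g=fg+O(\hbar)$.

We have $\widehat\cD=\cC_M^\infty+W^1$, and the commutator with a function raises weight. Hence $[W^2,\widehat\cD]\subset W^3$, and
\[
[f,g]_\star=\sigma([K_f,K_g])+O(\hbar^2)=\hbar\{f,g\}+O(\hbar^2).
\]
The other assertions follow from Lemma \ref{lem:low}, the identity $\sigma(K_f)=f$, and the $\cC_M^\infty$-linearity of $\sigma$.
\end{proof}

By \eqref{eq:order}, two choices of $\sigma$ differ by an equivalence. We may therefore speak of equivalences with source or target $\cA$. All equivalences constructed below are locally composed of maps obeying the order bound in \eqref{eq:order}, so they obey it too.

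\subsection{Adapted coordinates}\label{sub:adapted}
\quad\par
A coordinate system $(w;\eta)$ is \emph{adapted} to $P$ if $\omega=\sum dw_i\wedge d\eta_i$ and $P=\bigcap\ker dw_i$. For real $P$, such coordinates exist near every point, by the Darboux theorem for Lagrangian foliations. In adapted coordinates $X_{\eta_i}=\partial_{w_i}$ and $X_{w_i}=-\partial_{\eta_i}$. Define
\begin{equation}\label{eq:Op}
\Op_{w;\eta}(f)=\sum_\alpha\frac1{\alpha!}(\partial_\eta^\alpha f)\,\widehat{X_\eta}^{\,\alpha},\qquad
f\sh g=\sum_\alpha\frac{\hbar^{|\alpha|}}{\alpha!}\,\partial_\eta^\alpha f\,\partial_w^\alpha g.
\end{equation}
Both are unchanged under a constant linear change of $w$ together with the dual change of $\eta$.

\begin{proposition}\label{prop:local}
In adapted coordinates, the following hold.
\begin{enumerate}
\item $\Op_{w;\eta}$ is an equivalence from $\sh$ to $\cA$.
\item It maps $\bigoplus_{j+|\alpha|\leq r}\cO\,\hbar^j\eta^\alpha$ onto $\cR^{(r)}$. Moreover $\cF=\cO\oplus\bigoplus_i\cO\eta_i$, and $\Op_{w;\eta}(f)=K_f$ for $f\in\cF$.
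\item Locally $\cL^{\otimes k}\cong\cO$, in such a way that $\Op_{w;\eta}(g\hbar^j\eta^\alpha)=g\hbar^jK_\eta^\alpha$ acts as $\hbar_k^{j+|\alpha|}g\,\partial_w^\alpha$ for $g\in\cO$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take the special frame $v_i=\partial_{w_i}$, $y_i=-\partial_{\eta_i}$. Then $D_{y_i}=\partial_{u_i}-\partial_{\eta_i}$, so $\Op_{w;\eta}=\sigma_\nu^{-1}$. The $\widehat v_i$ commute, so $\sigma_\nu(\widehat v^\alpha b)=\hbar^{|\alpha|}\partial_w^\alpha\sigma_\nu(b)$. This proves (1).

The element $\Op_{w;\eta}(\sum\hbar^jf_j)$ has order at most $r$ exactly when $\partial_\eta^\alpha f_j=0$ for $j+|\alpha|>r$. This means that $f_j$ is a polynomial in $\eta$ over $\cO$ of degree at most $r-j$. Together with Lemma \ref{lem:low}, this proves (2).

The connection $\nabla-\ii\sum\eta_idw_i$ on $L$ is flat. If $e$ is a local parallel frame for it, then $\cL^{\otimes k}=\cO e^k$ and $\KS_k(\eta_i)(ge^k)=\hbar_k(\partial_{w_i}g)e^k$. This proves (3).
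\end{proof}

In particular, $\cR/(\hbar-\hbar_k)$ is the sheaf of all operators $\sum g_\alpha\partial_w^\alpha$ with $g_\alpha\in\cO$. This is the counterpart of \cite[Theorem 1.2]{WY}.

\section{Singular polarizations induced by torus symmetry}\label{sec:torus}
From now on, $\cA$ and $\cR$ denote the algebras of $P$ over $M^\circ$. Both existence results for singular polarizations rest on the following criterion.

\begin{lemma}\label{lem:criterion}
Under Setup \ref{setup1}, let $\star$ be a star product on $M$, and let $\Phi$ be an equivalence from $\cA$ to $\star$ over $M^\circ$. Suppose that $\kappa(f):=\Phi(K_f)$ extends smoothly to $V$ for every open $V\subset M$ and every $f\in\cF(V)$. Then $(\star,\kappa)$ is part of an exact quantization of $P$.
\end{lemma}
\begin{proof}
By density, $\kappa$ satisfies the relations \eqref{eq:KS}. Define $\cC^{(0)}$ and $\cC^{(1)}$ as in Definition \ref{def:exact}, and let $\cC^{(r)}$ be the sheaf spanned by $r$-fold products of sections of $\cC^{(1)}$. By \eqref{eq:KS}, this gives a filtered algebra.

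A local section is a noncommutative polynomial in $\hbar$ and some $\kappa(f_i)$. Let it act by the same polynomial in $\hbar_k$ and the $\KS_k(f_i)$. If the section is zero, the polynomial in $\hbar$ and the $K_{f_i}$ vanishes in $\cR$. The operator then annihilates smooth polarized sections over $M^\circ$, hence everywhere by continuity. So the action is well defined.
\end{proof}

For the rest of this section we work under Setup \ref{setup2} and write $X_\xi=X_{\mu_\xi}$. A superscript $J$ marks the objects attached to the smooth polarization $P^J=T^{0,1}M$. We construct $\Phi$ in Subsection \ref{sub:fourier} and verify the extension property in Subsection \ref{sub:extension}.

\subsection{Equivariant coordinates}
\quad\par
Fix $x\in M$. Let $\TT_0$ be the identity component of its stabilizer, and let $\xi_1,\dots,\xi_l$ be a basis of a complement of $\ft_0$ in $\ft$.

\begin{lemma}\label{lem:coords}
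There are arbitrarily small $\TT_0$-invariant neighbourhoods $U$ of $x$ with $P^J$-adapted coordinates $(z;\zeta)$ and linear forms $\lambda_j:\ft\to\C$ such that
\[
\mu_\xi=\textstyle\sum_j\lambda_j(\xi)I_j+\mathrm{const},\qquad I_j:=z_j\zeta_j,\qquad\lambda_j(\xi_a)=\delta_{ja}.
\]
For $j\leq l$ we have $z_j=e^{t_j}$ with $t_j$ holomorphic, and $\lambda_j|_{\ft_0}=0$. For $j>l$, the form $\lambda_j$ is purely imaginary.
\end{lemma}
\begin{proof}
The vectors $X_{\xi_a}(x)$ are independent, fixed by $\TT_0$, and span an isotropic subspace. As $\omega$ is K\"ahler, they are independent over $\C$ in $(T_xM,J)$. Linearize $\TT_0$ holomorphically at $x$. Choose an invariant complex slice complementary to these vectors, with coordinates $z_{l+1},\dots,z_n$ in which $\TT_0$ acts diagonally. Flowing the slice along the commuting holomorphic vector fields $X_{\xi_a}^{1,0}$, for complex times $t_a$, gives coordinates on a polydisc $U$. With $z_a=e^{t_a}$ we have $X_\xi z_j=\lambda_j(\xi)z_j$, where the $\lambda_j$ are as stated.

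A local K\"ahler potential and averaging give a $\TT_0$-invariant $(1,0)$-form $\vartheta$ with $\omega=-d\vartheta$. Put $g_\xi=\vartheta(X_\xi)-\mu_\xi$. Then $dg_\xi$ is the Lie derivative of $\vartheta$ along $X_\xi$, which has type $(1,0)$. So $g_\xi$ is holomorphic, and it is constant for $\xi\in\ft_0$. Also
\[
\partial_{t_a}g_{\xi_b}-\partial_{t_b}g_{\xi_a}=d\vartheta(X_{\xi_a},X_{\xi_b})=0.
\]
Hence $G=\int_0^1\sum_at_a\,g_{\xi_a}(st,z_{l+1},\dots,z_n)\,ds$ is holomorphic and $\TT_0$-invariant, with $X_{\xi_a}G=g_{\xi_a}$. Define $\zeta$ by $\vartheta-dG=\sum\zeta_jdz_j$. Then $\omega=\sum dz_j\wedge d\zeta_j$, and evaluating $\vartheta-dG$ on $X_\xi$ gives the formula for $\mu_\xi$.
\end{proof}

\subsection{A partial Fourier transform}\label{sub:fourier}
\quad\par
We call a $P^J$-adapted system $(t,w;m,\eta)$ on an open subset of $M^\circ$ \emph{split} if, up to additive constants, the $m_a$ form a basis of the complex span of the $\mu_\xi$. In that case $P$ is spanned by the $\partial_{t_a}$ and $\partial_{\eta_i}$, so $(m,w;-t,\eta)$ is adapted to $P$.

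Split coordinates exist near each $x\in M^\circ$: in Lemma \ref{lem:coords}, replace $(z_a,\zeta_a)$ by $(t_a,I_a)$ for $a\leq l$. For arbitrary $x$, put $U^*=\{z_1\cdots z_n\neq0\}\subset U$. The action is effective, so $(\lambda_1,\dots,\lambda_n)$ is injective on $\ft_\C$. Thus $U^*\subset M^\circ$, and a constant linear change turns $(\log z;I)$ into split coordinates locally on $U^*$.

\begin{proposition}\label{prop:fourier}
There is an equivalence $\Phi:\cA\to\cA^J|_{M^\circ}$ which in every split coordinate system satisfies
\begin{equation}\label{eq:Phi}
\Phi\circ\Op_{m,w;-t,\eta}=\Op^J_{t,w;m,\eta}\circ N,\qquad N=\exp\big(\hbar\textstyle\sum_a\partial_{t_a}\partial_{m_a}\big).
\end{equation}
If $f$ is a member of a split coordinate system, then $\Phi(K_f)=K_f^J$.
\end{proposition}
\begin{proof}
Let $\operatorname{mult}$ denote pointwise multiplication. The products \eqref{eq:Op} for $P$ and $P^J$ are
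\[
\operatorname{mult}\circ\exp\hbar(\partial_\eta\otimes\partial_w-\partial_t\otimes\partial_m)\quad\text{and}\quad\operatorname{mult}\circ\exp\hbar(\partial_\eta\otimes\partial_w+\partial_m\otimes\partial_t).
\]
The Leibniz rule gives $N\circ\operatorname{mult}=\operatorname{mult}\circ(N\otimes N)\circ\exp\hbar(\partial_t\otimes\partial_m+\partial_m\otimes\partial_t)$. So $N$ intertwines the two products, and \eqref{eq:Phi} defines a local equivalence.

Let $f$ be a member of any split system. It preserves both $P$ and $P^J$, and all $X_\xi f$ are constant. Hence $Nf=f$, and Proposition \ref{prop:local}(2) gives $\Phi(K_f)=K_f^J$. By Lemma \ref{lem:equiv}(1), the local equivalences agree on overlaps.
\end{proof}

\subsection{Extension across the singular set}\label{sub:extension}
\quad\par

\begin{proposition}\label{prop:extend}
For every open $V\subset M$ and $f\in\cF(V)$, the section $\Phi(K_f)$ of $\cA^J$ extends to $V$.
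\end{proposition}

We need two lemmas. For $P^J$-adapted coordinates $(z;\zeta)$, with $I_j=z_j\zeta_j$, the derivatives in the system $(\log z;I)$ include
\[
\partial_{I_j}=z_j^{-1}\partial_{\zeta_j}.
\]
These commute with each other and with multiplication by every $z_i$. Let $R_j$ be the vector field with $R_jz_i=\delta_{ij}z_i$ and $R_j\bar z_i=-\delta_{ij}\bar z_i$.

\begin{lemma}\label{lem:circle}
Suppose that $X_{I_j}=R_j$, and that $f$ is smooth with $R_jf=0$. Then $\partial_{I_j}^rf$ extends smoothly for every $r$.
\end{lemma}
\begin{proof}
Since $[X_{I_j},\partial_{\zeta_j}]=\partial_{\zeta_j}$, we have $R_j\partial_{\zeta_j}^rf=r\,\partial_{\zeta_j}^rf$. Apply Lemma \ref{lem:division}(2).
\end{proof}

Call $f$ \emph{invariant} if $X_\xi f=0$ for all $\xi\in\ft$. Every section of $\cO$ is invariant. For a multi-index $\beta$, put $z^{[\beta]}=\prod_{\beta_j>0}z_j$.

\begin{lemma}\label{lem:poles}
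Let $U$ be as in Lemma \ref{lem:coords}, and let $f\in\cF(U)$ be invariant. Then $z^{[\beta]}\partial_I^\beta f$ extends smoothly from $U^*$ to $U$ for every $\beta$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:division}(1), we may work near a point where exactly one coordinate $z_j$ vanishes. Necessarily $j>l$. The vector fields $\partial_{I_i}$ with $i\neq j$ are smooth there. It therefore suffices to show that $z_j\partial_{I_j}^rf$ is smooth for $r\geq1$.

Suppose first that $\lambda_j=\sum_{i\neq j}c_i\lambda_i$. Put $Z=\sum_{i\neq j}c_i\partial_{I_i}$ and $Y=\partial_{I_j}-Z$. Then $Y$ annihilates $\log z$ and $\mu$. In the split coordinates obtained linearly from $(\log z;I)$, it is thus a constant combination of the $\partial_{\eta_i}$. Proposition \ref{prop:local}(2) gives $Y^2f=0$, so
\[
z_j\partial_{I_j}^rf=z_j(Z+Y)^rf=z_jZ^rf+rZ^{r-1}(z_jYf).
\]
This is smooth, because $Z$ and $z_jY$ are smooth near our point.

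Suppose instead that $\lambda_j$ is not a combination of the other forms. The $\lambda_i$ with $i>l$ are imaginary and vanish on the $\xi_a$. So there is $\xi\in\ft_0$ with $\lambda_i(\xi)=\ii\,\delta_{ij}$ for all $i$. The real vector field $X_\xi$ equals both $\ii\,X_{I_j}$ and $\ii\,R_j$, and Lemma \ref{lem:circle} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:extend}]
We may take $V=U$ as in Lemma \ref{lem:coords}. We first reduce to invariant $f$. Each $X_\xi f=\{\mu_\xi,f\}$ lies in $\cO$, so $X_\xi^2f=0$. As $f$ is bounded on each $\TT_0$-orbit, it follows that $X_\xi f=0$ for $\xi\in\ft_0$. On $U^*$, each $t_a$ with $a\leq l$ is a linear combination of split coordinates. Hence $t_a\in\cF(U)$, and $\Phi(K_{t_a})=K_{t_a}^J$ extends. We can write
\begin{equation}\label{eq:decomp}
f=f'+\textstyle\sum_{a\leq l}(X_{\xi_a}f)\,t_a
\end{equation}
with $f'\in\cF(U)$ invariant. By \eqref{eq:KS}, it is enough to treat the invariant functions $f'$ and $X_{\xi_a}f$.

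Now let $f$ be invariant. Then $Nf=f$, so $\Phi(K_f)=\Op^J_{\log z;I}(f)$ on $U^*$. Let $\sigma_\nu$ be the symbol map of the special frame defined by $(z;\zeta)$, which is regular on all of $U$. By \eqref{eq:Op},
\begin{equation}\label{eq:kappa}
\sigma_\nu\Phi(K_f)=\sum_\beta\frac{b_\beta}{\beta!}\,\partial_I^\beta f,\qquad b_\beta=\sigma_\nu\big(\widehat{X_I}^{\,\beta}\big)=O(\hbar^{|\beta|/2}).
\end{equation}
In $\cD$ we have $\widehat{X_{I_j}}=K_{I_j}-I_j$, and all the elements $K_{I_i},I_j$ commute. Therefore, with $\sh$ taken in $(z;\zeta)$,
\[
b_\beta=\prod_j\ \sum_{c=0}^{\beta_j}\binom{\beta_j}{c}(-I_j)^{\beta_j-c}\,I_j^{\#c}.
\]
Since $I_j\sh g=z_j(\zeta_jg+\hbar\partial_{z_j}g)$, the polynomial $b_\beta$ is divisible by $z^{[\beta]}$. By Lemma \ref{lem:poles}, every term of \eqref{eq:kappa} extends smoothly to $U$. Each power of $\hbar$ involves only finitely many terms.
\end{proof}

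\begin{theorem}[Theorem \ref{main2}]\label{thm:torus}
Under Setup \ref{setup2}, the star product of $P^J$ is part of an exact quantization of $P$.
\end{theorem}
\begin{proof}
Combine Propositions \ref{prop:fourier} and \ref{prop:extend} with Lemma \ref{lem:criterion}.
\end{proof}

\section{Polarizations with elliptic singularities}\label{sec:elliptic}
We return to Setup \ref{setup1}, with no global torus action or complex structure. The aim of this section is the following theorem.

\begin{theorem}\label{thm:elliptic}
If every point of $M\setminus M^\circ$ is elliptic, then $P$ admits an exact quantization whose actions extend to distributional polarized sections.
\end{theorem}

\subsection{Comparison of toric charts}
\quad\par
On $\C^n$ with its standard form and torus action, put $\zeta_j=\frac{\ii}2\bar z_j$. Then $(z;\zeta)$ is adapted to $P^J$, and $I_j=\frac{\ii}2|z_j|^2$ satisfies $X_{I_j}=R_j$.

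A \emph{toric chart} is a symplectic embedding $z:U\to\C^n$ of an open subset of $M$ such that $U\cap M^\circ=\{z_1\cdots z_n\neq0\}$ and $P$ is spanned there by the $R_j$. Polar coordinates identify a regular block locally with an elliptic block away from its centre. So every elliptic point lies in a toric chart.

Section \ref{sec:torus} gives, for each toric chart, an equivalence $\Phi_z$ over $U\cap M^\circ$ from $\cA$ to the product $\sh$ of $(z;\zeta)$. For $f\in\cF$, the series $\kappa_z(f)=\Phi_z(K_f)$ extends smoothly. Since $(\log z;I)$ is split,
\begin{equation}\label{eq:fixed}
\kappa_z(\log z_j)=\log z_j,\qquad\kappa_z(I_j)=I_j.
\end{equation}

\begin{proposition}\label{prop:transition}
For toric charts $(U,z)$ and $(U',z')$, the equivalence $\Phi_z\Phi_{z'}^{-1}$ extends to $U\cap U'$.
\end{proposition}

We first compare the charts classically.

\begin{lemma}\label{lem:classical}
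Let $x\in U\cap U'$ and $z_j'(x)=0$. Then there is an index $i$ such that, near $x$, we have $I_j'=I_i$ and $z_j'=e^gz_i$, where $g\in\cF$ and $R_ig=0$.
\end{lemma}
\begin{proof}
Since $I_j'\in\cO$, we have $X_{I_j'}=\sum_ic_iR_i$ with $c_i=\partial_{I_i}I_j'$. The $c_i$ are smooth by Lemma \ref{lem:circle} and lie in $\cO$. They are real, because the vector fields $\ii\,X_{I_j'}$ and $\ii\,R_i$ are real. So the flow of $\ii\,X_{I_j'}$ is $z_i\mapsto e^{\ii c_is}z_i$.

In the other chart this flow rotates $z_j'$. It therefore fixes $x$, preserves small neighbourhoods of $x$, and has period $2\pi$. Hence the $c_i$ are constant integers near $x$, and $c_i=0$ if $z_i(x)\neq0$. It follows that $|z_j'|^2=\sum c_i|z_i|^2$. Comparing the eigenvalues of the linearized flow at $x$, we see that exactly one $c_i$ is nonzero and that it equals $\pm1$. Positivity forces $c_i=1$.

Thus $I_j'=I_i$ and $R_iz_j'=z_j'$. By Lemma \ref{lem:division}(2), $z_j'/z_i$ is smooth. It has modulus one, so it equals $e^g$ near $x$, with $R_ig=0$. On $M^\circ$ the function $g=\log z_j'-\log z_i$ preserves $P$.
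\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transition}]
Put $T=\Phi_z\Phi_{z'}^{-1}$, so that $T\kappa_{z'}=\kappa_z$. Fix $x\in U\cap U'$. We apply Lemma \ref{lem:equiv}(2) to the coordinate system formed by the pairs $\log z_j',I_j'$ when $z_j'(x)\neq0$, and the pairs $z_j',\zeta_j'$ when $z_j'(x)=0$. A function $f$ of the first kind lies in $\cF$ near $x$, and $Tf=\kappa_z(f)$ by \eqref{eq:fixed}. So $Tf$ is smooth.

Suppose $z_j'(x)=0$, and take $i,g$ from Lemma \ref{lem:classical}. Locally on $M^\circ$, choose branches with $\log z_j'=\log z_i+g$. Then $T(\log z_j')=\log z_i+\kappa_z(g)$. For $0\leq s\leq1$, put
\[
u(s)=z_i^{-s}\sh T\big((z_j')^s\big),\qquad G(s)=z_i^{-s}\sh\kappa_z(g)\sh z_i^s.
\]
In each chart, left multiplication by a holomorphic function is pointwise. Differentiating in $s$ therefore gives
\begin{equation}\label{eq:ode}
\partial_su=G\sh u,\qquad u(0)=1,\qquad\partial_sG=[G,\log z_i]_{\#}.
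\end{equation}
By \eqref{eq:KS}, $[\kappa_z(h),\log z_i]_{\#}=\hbar\kappa_z(\partial_{I_i}h)$ for $h\in\cF$. Hence
\[
G(s)=\sum_{r\geq0}\frac{(s\hbar)^r}{r!}\,\kappa_z(\partial_{I_i}^rg).
\]
By Lemma \ref{lem:circle}, each $\partial_{I_i}^rg$ is a section of $\cF$ near $x$. So $G(s)$ is smooth near $x$.

Order by order in $\hbar$, the equation for $u$ in \eqref{eq:ode} is a linear ordinary differential equation in $s$, with a source determined by the lower orders. Its unique solution is smooth near $x$ and has leading term $e^{sg}$. In particular $u(1)$ has a smooth $\sh$-inverse. Now $Tz_j'=z_i\sh u(1)$ is smooth. Finally,
\[
Tz_j'\sh T\zeta_j'=TI_j'=\kappa_z(I_i)=z_i\sh\zeta_i,
\]
so $T\zeta_j'=u(1)^{-1}\sh\zeta_i$ is smooth as well.
\end{proof}

\subsection{The global star product and its action}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
Cover $M$ by $M^\circ$ and toric charts. Let $\Phi_\nu$ be the map $\sigma$ of Theorem \ref{thm:smooth} on $M^\circ$, and the map $\Phi_z$ on each chart. For a subordinate partition of unity, put $\Phi=\sum\chi_\nu\Phi_\nu$ on $M^\circ$.

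By Proposition \ref{prop:transition}, $\Phi\Phi_z^{-1}$ extends over each toric chart as a series $1+O(\hbar)$ of differential operators. So the product transported from $\cA$ by $\Phi$ extends to a star product on each chart. These extensions agree by density. Also $\kappa(f)=\Phi\Phi_z^{-1}\kappa_z(f)$ is smooth for $f\in\cF$. Lemma \ref{lem:criterion} gives an exact quantization.

It remains to check that the action in that lemma is well defined on distributional polarized sections. Over $M^\circ$ this holds because $\cR$ acts on them. Near a singular point $x$, let $t_a=\log z_a$ for those $a$ with $z_a(x)\neq0$. Invariant functions now lie in $\cO$, so \eqref{eq:decomp} gives $\cF=\cO+\sum_a\cO t_a$ at $x$. Using only linearity and \eqref{eq:KS}, any polynomial in $\hbar$ and the $\kappa(f_i)$ can thus be rewritten as
\[
\textstyle\sum_{j,\alpha}\hbar^j\kappa(g_{j\alpha})\star\kappa(t)^{\star\alpha},\qquad g_{j\alpha}\in\cO.
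\]
The same rewriting is valid for the operators on polarized distributions. If the sum is zero, then all $g_{j\alpha}$ vanish, by Proposition \ref{prop:local} in the adapted coordinates $(I;-\log z)$. So the operator is zero too.
\end{proof}

\section{Obstructions at nondegenerate singular points}\label{sec:obstructions}
In this section we assume that $P$ has an exact quantization, and work in a small chart around a nondegenerate point. Subsection \ref{sub:calculus} computes $\kappa$ on functions of one first integral. The next two subsections derive the obstructions.

\subsection{Functions of a quadratic first integral}\label{sub:calculus}
\quad\par
Choose a non-regular block in \eqref{eq:blocks}, and define
\[
(q,p)=\begin{cases}
\big(x_j+\ii\,\xi_j,\ \frac{\ii}2(x_j-\ii\,\xi_j)\big)&\text{(elliptic)},\\
(x_j,\ \xi_j)&\text{(hyperbolic)},\\
\big(x_j+\ii\,x_{j+1},\ \frac12(\xi_j-\ii\,\xi_{j+1})\big)&\text{(focus--focus)}.
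\end{cases}
\]
In each case $\{p,q\}=1$ and $I:=pq\in\cO$. Complete $q,p$ to complex linear Darboux coordinates. After shrinking the chart, choose an equivalence $T$ from $\star$ to the Moyal product $*$. Write
\[
\tilde\kappa=T\kappa,\qquad\tilde\kappa(I)=I+\hbar A+\hbar^2B+O(\hbar^3).
\]

\begin{lemma}\label{lem:relations}
For $g,g'\in\cO$ and $f\in\cF$ in the chart,
\[
\tilde\kappa(g)*\tilde\kappa(g')=\tilde\kappa(gg'),\qquad[\tilde\kappa(g),\tilde\kappa(f)]_*=\hbar\tilde\kappa(\{g,f\}),\qquad\tilde\kappa(1)=1.
\]
\end{lemma}
\begin{proof}
We prove this for $\kappa$ and $\star$. In the first two identities both sides lie in $\cC^{(1)}$, and by \eqref{eq:KS} they have the same image under every $\rho_k$. So their difference $\kappa(f_0)+\hbar\kappa(f_1)$ satisfies $\KS_k(f_0+\hbar_kf_1)=0$ on $\cL^{\otimes k}$.

In the chart $P$ is real, so it has adapted coordinates near each point of $M^\circ$. Apply the operator to $1$ and to the $w_i$ in Proposition \ref{prop:local}(3). This gives $f_0+\hbar_kf_1=0$ on $M^\circ$ for all $k$, whence $f_0=f_1=0$. Finally, $\kappa(1)$ is an invertible idempotent.
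\end{proof}

\begin{lemma}\label{lem:calculus}
Let $\phi$ be holomorphic on an open subset of $\C$. With all derivatives evaluated at $I$,
\begin{equation}\label{eq:calculus}
\tilde\kappa(\phi(I))=\phi+\hbar A\phi'+\hbar^2\Big(B\phi'+\tfrac12A^2\phi''-\tfrac18\phi''-\tfrac1{12}I\phi'''\Big)+O(\hbar^3).
\end{equation}
\end{lemma}
\begin{proof}
Work modulo $\hbar^3$ and put $\tilde I=\tilde\kappa(I)$. The right side is $S(\phi)=\phi(\tilde I)-\hbar^2(\frac18\phi''+\frac1{12}I\phi''')$, where $\phi(\tilde I)$ is the pointwise composition. We have $\{\tilde I,\phi(\tilde I)\}=0$, and the coefficient of $\hbar^2$ in $I*g$ is $-\frac14\partial_p\partial_qg$. Therefore
\[
\tilde I*S(\phi)=\tilde I\phi(\tilde I)-\hbar^2\big(\tfrac14\phi'+\tfrac38I\phi''+\tfrac1{12}I^2\phi'''\big)=S(I\phi).
\]
By Lemma \ref{lem:relations} and induction, \eqref{eq:calculus} holds for polynomials.

For general $\phi$, fix a point $y$ and put $c=I(y)$. Subtracting a Taylor polynomial, we may assume $\phi(I)=(I-c)^6\psi(I)$, so that $S(\phi)$ vanishes at $y$. By the polynomial case, the first three coefficients of $\tilde\kappa((I-c)^6)$ are divisible by $(I-c)^3$. Modulo $\hbar^3$, the Moyal product differentiates each factor at most twice. So $\tilde\kappa((I-c)^6)*\tilde\kappa(\psi(I))$ also vanishes at $y$ modulo $\hbar^3$.
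\end{proof}

\subsection{The necessity of corrections}

\begin{theorem}\label{thm:nouncorrected}
If some point of $M\setminus M^\circ$ is nondegenerate, then $P$ has no uncorrected exact quantization.
\end{theorem}
\begin{proof}
Suppose $\kappa(f)=f$ for all $f$, so that $T(I^m)=\tilde\kappa(I^m)$. For $r\in\{1,2\}$ and $m\geq2$, let $c_r(m)$ be the coefficient of $(pq)^{m-r}$ in the Taylor series of $T_r(I^m)$ at the origin. Expand the coefficients of $T_r$ in Taylor series. Only the finitely many terms $p^aq^b\partial_p^{a+r}\partial_q^{b+r}$ contribute to $c_r(m)$. Each contributes a constant times
\[
m(m-1)\cdots(m-a-r+1)\cdot m(m-1)\cdots(m-b-r+1).
\]
So $c_r(m)$ is a polynomial in $m$ divisible by $m^2$.

On the other hand, \eqref{eq:calculus} gives $c_1(m)=mA(0)$. Hence $A(0)=0$, and then
\[
c_2(m)=-\frac{m(m-1)}8-\frac{m(m-1)(m-2)}{12}=-\frac{m(m-1)(2m-1)}{24}.
\]
This polynomial is not divisible by $m^2$, a contradiction.
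\end{proof}

\subsection{Hyperbolic and focus--focus points}

\begin{theorem}\label{thm:nogo}
If $P$ has a nondegenerate point with a hyperbolic or focus--focus block, then $P$ has no exact quantization.
\end{theorem}
\begin{proof}
Use that block, and put $H=h_j$ and $X=X_H$. The vector field $X$ is real, with $Xq=q$ and $Xp=-p$. Its flow $\varphi_s$ is linear and has norm at most $e^{|s|}$. The principal branches of $\log q$ and $\log p$ have constant brackets with all the $h_i$. They are therefore sections of $\cF$ on $\{\operatorname{Re}q>0\}$ and $\{\operatorname{Re}p>0\}$ respectively. Write, modulo $\hbar^3$,
\begin{gather*}
\tilde\kappa(H)=H+\hbar H_1+\hbar^2H_2,\\
\tilde\kappa(\log q)=\log q+\hbar a_1+\hbar^2a_2,\qquad
\tilde\kappa(\log p)=\log p+\hbar b_1+\hbar^2b_2.
\end{gather*}
The functions $H_1,H_2,A,B$ are smooth on a full neighbourhood of the origin.

By Lemma \ref{lem:relations}, $[\tilde\kappa(H),\tilde\kappa(\log q)]_*=\hbar$. The Moyal commutator is odd in $\hbar$, and $[H,\,\cdot\,]_*=\hbar X$ because $H$ is quadratic. The coefficients of $\hbar^2$ and $\hbar^3$ thus give
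\begin{equation}\label{eq:transport}
Xa_1=-\{H_1,\log q\},\qquad Xa_2=-\{H_1,a_1\}-\{H_2,\log q\}.
\end{equation}

Fix a small $\varepsilon>0$. Let $\Sigma$ be the set where $0<q\leq\varepsilon$, $0\leq p\leq\varepsilon$, and all real coordinates other than $x_j,\xi_j$ vanish. For $y\in\Sigma$, put $\tau=\log(\varepsilon/q(y))$. The orbit $\varphi_s(y)$, $0\leq s\leq\tau$, stays in $\Sigma$ and ends in the compact set $\Sigma\cap\{q=\varepsilon\}$. If $u$ is smooth on a neighbourhood of $\Sigma$, then near $y$, with $\tau$ held fixed,
\[
u=u\circ\varphi_\tau-\int_0^\tau(Xu)\circ\varphi_s\,ds.
\]
Since $q\circ\varphi_s=e^sq$, this identity and its differential give two estimates on $\Sigma$:
\begin{itemize}
\item if $Xu=O(q^{-c})$ with $c>0$, then $u=O(q^{-c})$;
\item if $d(Xu)=O(q^{-2})$, then $du=O\big(e^\tau+\int_0^\tau e^s(e^sq)^{-2}ds\big)=O(q^{-2})$.
\end{itemize}
The first equation of \eqref{eq:transport} now yields $a_1=O(q^{-1})$ and $da_1=O(q^{-2})$. The second then yields $a_2=O(q^{-2})$. Exchanging $q$ with $p$ and reversing time, we get $b_1=O(p^{-1})$ and $b_2=O(p^{-2})$ on the corresponding set.

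Let $y_\delta\in\Sigma$ be the point with $q=p=\delta$, so that $I(y_\delta)=\delta^2$. Near $y_\delta$ we have $\log q+\log p=\log I$. The linearity of $\tilde\kappa$ and \eqref{eq:calculus} give
\[
a_1+b_1=\frac AI,\qquad a_2+b_2=\frac BI-\frac{A^2}{2I^2}-\frac1{24I^2}.
\]
The first equation shows that $A(y_\delta)=O(\delta)$ as $\delta\to0$. In the second, every term except the last is then $O(\delta^{-2})$ at $y_\delta$. The last equals $-\frac1{24}\delta^{-4}$, a contradiction.
\end{proof}

Theorems \ref{thm:smooth}, \ref{thm:elliptic}, \ref{thm:nouncorrected} and \ref{thm:nogo} together prove Theorem \ref{main3}.

\subsection{Examples}

\subsubsection{Polarizations that change type}
\quad\par
On a surface, every complex line subbundle of $TM_\C$ is a smooth polarization, so Theorem \ref{main1} applies to it. On $(\mathbb R^2,dx\wedge dy)$, take $P$ spanned by $\partial_y-2\ii\,y\,\partial_x$. It is real exactly on $y=0$, so it is not Nirenberg integrable. The coordinates $w=x+\ii\,y^2$, $\eta=y$ are adapted. By Proposition \ref{prop:local}, the algebra that acts is $\cO[\hbar,\eta]$ with the product $\sh$.

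\subsubsection{Toric manifolds}
\quad\par
The real polarization of a prequantized compact toric manifold has an exact quantization, but no uncorrected one. On $\C$, formula \eqref{eq:kappa} gives the first correction: $\kappa_z(\phi(I))=\phi+\frac\hbar2I\phi''+O(\hbar^2)$.

\subsubsection{Integrable systems with unstable singular points}
\quad\par
Let $P$ be defined by a Morse function on a closed connected prequantized surface. Its singular points are nondegenerate by the isochore Morse lemma \cite{CV}. By Theorem \ref{main3}, $P$ has an exact quantization if and only if there is no saddle, that is, if and only if the surface is a sphere and the function has two critical points. In dimension four, the spherical pendulum has a focus--focus point, so its polarization has no exact quantization.

\appendix
\section{Two extension lemmas}\label{app}

\begin{lemma}\label{lem:equiv}
Let $\star$ and $\star'$ be star products on $U$. Let $F_1,\dots,F_{2n}\in\cC^\infty(U)[[\hbar]]$ have leading terms $f_1,\dots,f_{2n}$ that form a coordinate system. Let $T$ be an equivalence from $\star$ to $\star'$ over a dense open subset of $U$.
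\begin{enumerate}
\item $T$ is determined by the $TF_i$.
\item If the $TF_i$ extend smoothly to $U$, then $T$ extends to an equivalence over $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
For ordered monomials we have $T(F^{\star\alpha})=(TF)^{\star'\alpha}$. The coefficient of $\hbar^r$ in this identity expresses $T_r(f^\alpha)$ through the $TF_i$, the $F_i$ and $T_1,\dots,T_{r-1}$. Moreover, the coefficients of $T_r=\sum c_\alpha\partial_f^\alpha$ are
\[
c_\alpha=\frac1{\alpha!}\sum_{\gamma\leq\alpha}\binom\alpha\gamma(-f)^{\alpha-\gamma}\,T_r(f^\gamma).
\]
Both claims follow by induction on $r$. The extension is multiplicative by density.
\end{proof}

\begin{lemma}\label{lem:division}
Let $g$ be smooth on an open set $U\subset\C^n$.
\begin{enumerate}
\item Let $\gamma\in\mathbb N^n$. If $z^{-\gamma}g$ extends smoothly near each point of $U$ where exactly one coordinate vanishes, then it extends smoothly to $U$.
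\item If $R_jg=rg$ with $r\in\mathbb N$, then $z_j^{-r}g$ extends smoothly to $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the coordinates $(z,\bar z)$. We claim that $g/z_j$ is smooth if and only if $\partial_{\bar z_j}^bg$ vanishes on $\{z_j=0\}$ for all $b\geq0$. Necessity is clear. Conversely, for each $N\geq2$, Taylor's formula locally gives $g=z_jg_1+\bar z_j^Ng_2$ with $g_1,g_2$ smooth. The function $\bar z_j^N/z_j$ is of class $C^{N-2}$, which proves the claim.

(1) If $\gamma_j>0$, the vanishing condition holds on a dense subset of $U\cap\{z_j=0\}$, hence on all of it. Replace $g$ by $g/z_j$ and use induction on $|\gamma|$.

(2) Let $r\geq1$. Apply $\partial_{\bar z_j}^b$ to $R_jg=rg$ and restrict to $z_j=0$. This gives $(r+b)\partial_{\bar z_j}^bg=0$ there. So $g/z_j$ is smooth, and it satisfies the hypothesis with $r-1$ in place of $r$.
\end{proof}

\end{document}
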